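\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks[1]
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\IYB}{IYB}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}

\title{Deciding whether a finite soluble group is an $\IYB$-group is NP-complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

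\begin{document}
\maketitle

\begin{abstract}
We show that recognising involutive Yang--Baxter groups ($\IYB$-groups) from a
power-conjugate presentation is NP-complete. This holds for $2$-groups, and for soluble
groups whose Sylow subgroups are $\IYB$-groups of class at most three, whereas in class two
the answer is always yes. The proof encodes arbitrary polynomial equations in the existence
of a left brace on a given group. It also shows that no algorithm decides whether a
polycyclic group is the multiplicative group of a left brace.
\end{abstract}

\section{Introduction}

Let $X$ be a nonempty set. A bijection $r$ of $X\times X$, written
$r(x,y)=(\sigma_x(y),\tau_y(x))$, is a set-theoretic solution of the Yang--Baxter equation
when $r_{12}=r\times\id_X$ and $r_{23}=\id_X\times r$ satisfy
\[
 r_{12}r_{23}r_{12}=r_{23}r_{12}r_{23}.
\]
Suppose that $X$ is finite, that $r^2=\id$, and that all $\sigma_x$ and $\tau_y$ are
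permutations. The groups $\langle\sigma_x\mid x\in X\rangle$ which arise in this way are
known as \emph{involutive Yang--Baxter groups}, or \emph{IYB-groups}.

Following Rump \cite{Rump}, a \emph{left brace} is an abelian group $(B,+)$ carrying a
second group law for which $a(b+c)=ab-a+ac$. We call a group, finite or not, a
\emph{brace group} if it is the multiplicative group of a left brace. Equivalently, it acts
regularly by affine maps on some abelian group. The $\IYB$-groups are exactly the finite
brace groups \cite[Theorem~2.1]{CJR}.

Every $\IYB$-group is soluble \cite{ESS}, and the IYB problem asks which finite soluble
groups occur. Building on work of Ced\'o and Okni\'nski \cite{CO}, Meng,
Ballester-Bolinches and Jim\'enez-Seral \cite{MBJ} proved that all those with Sylow
subgroups of class at most two do. In the other direction, Bachiller \cite{Bachiller} found
$p$-groups which are not $\IYB$-groups, and Gong \cite{Gong} found soluble non-$\IYB$-groups
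all of whose Sylow subgroups are $\IYB$-groups. Cascella and Vendramin \cite{CV} showed that
the smallest soluble non-$\IYB$-group has order $384$, and gave an example of order $1944$
with Sylow subgroups of class at most three.

These results leave open whether $\IYB$-groups have a workable characterisation. Our main
theorem gives a negative answer in a precise sense. As usual, a finite soluble group is
given by a consistent power-conjugate presentation with prime relative orders.

\begin{mainthm}\label{thm:main}
Deciding whether a finite soluble group is an $\IYB$-group is NP-complete. The problem is
NP-hard on each of the following classes:
\begin{enumerate}
\item[(1)] for any fixed prime $p\geq5$, the soluble groups with a normal Sylow
$p$-subgroup of index $384$ whose Sylow subgroups are all $\IYB$-groups of nilpotency class
at most three;
\item[(2)] the finite $2$-groups.
\end{enumerate}
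\end{mainthm}

By \cite{MBJ}, three cannot be lowered to two in (1). Unless $\mathrm P=\mathrm{NP}$, no
criterion which can be checked in polynomial time characterises the $\IYB$-groups in either
class. Unless $\mathrm{NP}=\mathrm{coNP}$, there is not even a system of short, efficiently
verifiable obstructions which accounts for all the non-$\IYB$-groups.

The reason is that the existence of a brace can express any Diophantine condition. Below,
$\Z_p$ is the ring of $p$-adic integers, and $N^t$ is the subgroup generated by the $t$-th
powers in a group $N$.

\begin{mainthm}\label{thm:universal}
From any finite system of polynomial equations with integer coefficients one can
effectively construct a polycyclic group $\Gamma$, with a torsion-free nilpotent normal
subgroup $N$ of index $64$, such that:
\begin{enumerate}
\item[(1)] $\Gamma$ is a brace group if and only if the system has a solution in $\Z$;
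\item[(2)] for each prime $p$, the finite groups $\Gamma/N^{p^k}$, $k\geq1$, are all
$\IYB$-groups if and only if the system has a solution in $\Z_p$.
\end{enumerate}
Moreover, there is an $n$ such that no algorithm decides whether a polycyclic group of
Hirsch length $n$ is a brace group.
\end{mainthm}

Over the real numbers the construction applies to Milnor's problem \cite{Milnor} on compact
affine manifolds, whose negative solution by Benoist \cite{Benoist} lies behind Bachiller's
example.

\begin{mainthm}\label{thm:affine}
From any finite system of polynomial equations with integer coefficients one can
effectively construct a torsion-free polycyclic group which is the fundamental group of a
compact complete affinely flat manifold if and only if the system has a real solution.
\end{mainthm}

The proofs have two steps. In Section~\ref{sec:prelie} we pass from a brace on a group
$N\rtimes H$ to an $H$-equivariant pre-Lie product on the Lie ring of $N$. For $p$-groups of
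order $p^a$ with $p$ large compared with $a$, the passage to Lie rings is known
\cite{Bachiller,Trappeniers,Gong}, and for coprime actions the equivariance is due to Eisele
\cite{Eisele}. We remove both restrictions at the cost of a controlled denominator, using a
trace identity from the theory of complete left-symmetric algebras \cite{Helmstetter}.

In Section~\ref{sec:encoding} we build a commutative ring on which such a product forces a
matrix of linear polynomials to have rank one. Encoding equations by rank conditions is
standard \cite{BFS}. The ring mixes relations of degrees three and five, in the spirit of
Reiffen's non-quasihomogeneous singularity \cite{Reiffen}. For the converse we use that the
tensor product of a Lie algebra and a Zinbiel algebra is pre-Lie \cite{DL}. The device of
adjoining a generalised dihedral factor to make a Sylow subgroup $\IYB$ is Gong's
\cite{Gong}.

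Our method does not settle the complexity of the problem for $p$-groups with $p$ odd, nor
its decidability for finitely generated nilpotent groups.

\emph{Throughout, $\kappa=60\cdot720$, and $\Z/0\Z$ means $\Z$.}

\section{Equivariant pre-Lie structures}\label{sec:prelie}

Let $\Lambda$ be a Lie ring of nilpotency class at most five, with additive group $\Z^n$,
such that $[\Lambda,\Lambda]\subseteq\kappa\Lambda$. Up to degree five, the coefficients of
the Baker--Campbell--Hausdorff series have denominators dividing $720$. The series therefore
defines a group law on $\Lambda$ which is given by integer polynomials, and hence a group
law on $\Lambda/m\Lambda$ for every $m\geq0$. Call this group $N_m$. The $t$-th power of
$x\in N_m$ is $tx$. We use the Mal'cev correspondence \cite[Chapter~6]{Segal} freely.

Let $H$ be a soluble group of order at most $192$ which acts on the Lie ring $\Lambda$
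without nonzero fixed points, and put $G_m=N_m\rtimes H$. We consider $G_m$ only when $m=0$
or $m=p^k$ is a prime power.

A number is \emph{bounded} if it is at most a fixed polynomial in $n$, independent of all
other data, in particular of $p$, $k$ and $\Lambda$. A positive integer is \emph{small} if
the number of its prime factors, counted with multiplicity, is bounded. For example $n!$ is
small, and so is a product of a bounded number of small integers.

\begin{definition}
A \emph{$d$-structure} on $\Lambda/m\Lambda$ is a biadditive product $*$ such that
\begin{equation}\label{eq:prelie}
 x*y-y*x=d[x,y],\qquad x*(y*z)-y*(x*z)=d[x,y]*z .
\end{equation}
It is \emph{$H$-equivariant} if $h(x*y)=hx*hy$ for all $h\in H$.
\end{definition}

\begin{definition}
An affine action of $G_m$ on an abelian group $M$ is \emph{admissible} if $G_m$ is
transitive, $N_m$ acts freely, and $M$ is a finite $p$-group (when $m=p^k$) or free abelian
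of finite rank (when $m=0$).
\end{definition}

\begin{lemma}\label{lem:admissible}
If $G_m$ is a brace group, then it has an admissible action.
\end{lemma}
\begin{proof}
Let $G_m$ act regularly by affine maps on $M$. If $m=p^k$, factor out the Hall $p'$-subgroup
of $M$. The point stabilisers then have order prime to $p$, so $N_m$ acts freely.

If $m=0$, form $M\rtimes G_0$ using the linear part of the action. This soluble group is the
product of the subgroups $\{(g\cdot0,g)\}$ and $\{(0,g)\}$, both isomorphic to $G_0$. A
soluble product of two polycyclic groups is polycyclic \cite{LR}, so $M$ is finitely
generated. Factor out its torsion subgroup. The stabilisers are then finite, so the
torsion-free group $N_0$ acts freely.
\end{proof}

The aim of this section is the following theorem.

\begin{theorem}\label{thm:linear}
If $G_m$ has an admissible action, then $\Lambda/m\Lambda$ has an $H$-equivariant
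$d$-structure for some small $d$.
\end{theorem}

If $m=p^k$ with $k$ bounded, take $d=m$ and the zero product. In the finite case we may
therefore assume that $k$ is larger than the bounded quantities that occur below.

\begin{lemma}\label{lem:homocyclic}
If $G_{p^k}$ has an admissible action, then it has a transitive affine action on
$(\Z/p^l\Z)^n$ for some $l\leq k$ with $k-l$ bounded.
\end{lemma}
\begin{proof}
Write $N=N_{p^k}$. Let the action be on $M$, of rank $r$, and let $M[p^j]$ be the subgroup
annihilated by $p^j$. Put $F(j)=\log_p|M/p^jM|=\log_p|M[p^j]|$. Let $b$ be minimal with
$p^b>r$. A unipotent matrix of size at most $r+1$ over $\Z/p\Z$ has order dividing $p^b$.
Hence $p^bN$ acts trivially on $M/pM$, and its linear parts are trivial on $M[p]$.
Transitivity gives $p^r\leq|H|p^{nb}$. So $2^{b-1}\leq r\leq nb+8$, and $b$ is bounded.

Suppose that an affine map $g(v)=v+f(v)$ is trivial on $M/p^iM$, where $i\geq1$. Then
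$f(g^jv)\equiv f(v)$ modulo $p^{2i}M$ for all $j$, so $g^p(v)\equiv v+pf(v)$. Thus
\begin{equation}\label{eq:powers}
 g\text{ trivial on }M/p^iM\quad\Longrightarrow\quad g^p\text{ trivial on }M/p^{i+1}M.
\end{equation}
Therefore $p^{b+j}N$ acts trivially on $M/p^jM$, and transitivity gives $F(j)\leq nj+c$,
where $c=nb+8$.

If an automorphism $1+f$ is trivial on $M[p]$, then $pf=f^2=0$ on $M[p^2]$, so $(1+f)^p$ is
trivial on $M[p^2]$. Hence the linear part $\lambda$ of any $g\in p^{b+1}N$ is trivial on
$M[p^2]$, and $(\lambda-1)M[p^i]\subseteq M[p^{i-2}]$ for $i\geq2$. If $v=g\cdot0$ has order
$p^i$ with $i\geq2$, then
\[
 g^p\cdot0=(1+\lambda+\dots+\lambda^{p-1})v\in pv+M[p^{i-2}]
\]
has order $p^{i-1}$. By induction, the order of $g\cdot0$ is at most that of $g$. For
$j\leq j_0=k-b-1$, the $p^{nj}$ distinct points $g\cdot0$ with $g\in p^{k-j}N$ therefore lie
in $M[p^j]$. We have shown that
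\[
 0\leq F(j)-nj\leq c\qquad(0\leq j\leq j_0).
\]
Now $F(j+1)-F(j)$ counts the cyclic factors of $M$ of order greater than $p^j$, so it is
non-increasing. It follows that it equals $n$ for $c\leq j<j_0-c$. Hence
$p^cM/p^{j_0-c}M\cong(\Z/p^{j_0-2c}\Z)^n$. Multiplication by $p^c$ identifies this group with
the quotient of $M$ by a characteristic subgroup, and the action passes to that quotient.
\end{proof}

The $p$-adic logarithm is an isometry on the matrices congruent to $1$ modulo $p^2$, so it
is well defined on such matrices modulo $p^l$.

\begin{lemma}\label{lem:log}
There is an absolute constant $c$ with the following property. Let $l>c$, and let $\rho$ be
a homomorphism from the subgroup $p^b\Lambda$ of $N_0$ to $\GL_{n+1}(\Z/p^l\Z)$ whose values
are congruent to $1$ modulo $p^{22}$. Then $\log\circ\rho$ is a homomorphism of Lie rings
modulo $p^{l-c}$.
\end{lemma}
\begin{proof}
For a group word $w$, let $w_j$ be the component of degree $j$ of the formal Lie series
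$\log w(e^X,e^Y)$. In degree $j$, every word in $e^{\pm X},e^{\pm Y}$ has coefficients in
$\frac1{j!}\Z$. The logarithm introduces a denominator at most $j$, and Dynkin's formula a
denominator $j$. So $w_j$ is a combination of left-normed Lie monomials with coefficients of
$p$-adic valuation at least $-3j$.

Let $x,y\in p^b\Lambda$, and let $X,Y$ be matrices over $p^{22}\Z_p$ lifting $\log\rho(x)$
and $\log\rho(y)$. Let $\nu$ be the least valuation of a left-normed Lie monomial of degree
six in $X,Y$. For $j\geq6$, the matrix $w_j(X,Y)$ has valuation at least $\nu+22(j-6)-3j$,
which is at least $\nu+1$ when $j\geq7$. Take for $w$ the group commutator corresponding to
a monomial of valuation $\nu$. Its logarithm begins with this monomial, and $w(x,y)$ is
trivial in $N_0$. Hence $\nu\geq\min(l,\nu+1)$, that is, $\nu\geq l$. For every word $w$ we
conclude that
\[
 \log w(e^X,e^Y)\equiv\textstyle\sum_{j\leq5}w_j(X,Y)\pmod{p^{l-18}}.
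\]
Every element of the Mal'cev completion of a free nilpotent group has a positive power in
that group. So there are an absolute constant $t\geq1$ and words $w,w'$ with
$\sum_{j\leq5}w_j=t(X+Y)$ and $\sum_{j\leq5}w'_j=t[X,Y]$ formally. In $N_0$ we have
$w(x,y)=t(x+y)$ and $w'(x,y)=t[x,y]$. Hence
\[
 t\log\rho(x+y)\equiv t(X+Y),\qquad t\log\rho([x,y])\equiv t[X,Y]\pmod{p^{l-18}},
\]
and the lemma follows.
\end{proof}

\begin{lemma}\label{lem:cocycle}
Suppose that $G_m$ has an admissible action. Then there are a small integer $d_0$, a
$\Z/m\Z$-module $V$ with an affine action $h\cdot v=\bar hv+h\cdot0$ of $H$, and additive
maps $L\colon\Lambda/m\Lambda\to\End(V)$ and $\pi\colon\Lambda/m\Lambda\to V$ such that:
\begin{enumerate}
\item[(a)] $[L_x,L_y]=d_0L_{[x,y]}$ and $L_x\pi(y)-L_y\pi(x)=d_0\pi([x,y])$;
\item[(b)] $L_{hx}(h\cdot v)+\pi(hx)=\bar h(L_xv+\pi(x))$ for $h\in H$ and $v\in V$;
\item[(c)] the kernel and cokernel of $\pi$ are annihilated by a small integer.
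\end{enumerate}
\end{lemma}
\begin{proof}
We represent affine maps by matrices $\rho(g)$ in the usual way. In both cases below we
choose $d_0$ and $V$, and put
\[
 \log\rho(d_0x)=\begin{pmatrix}L_x&\pi(x)\\0&0\end{pmatrix}\qquad(x\in\Lambda).
\]

Let $m=p^k$, and use the action of Lemma~\ref{lem:homocyclic}. By \eqref{eq:powers}, there
is a bounded $b$ such that $\rho(p^b\Lambda)$ is trivial modulo $p^{22}$. Take $d_0=p^b$ and
$V=(\Z/p^{l-c}\Z)^n$, with $c$ as in Lemma~\ref{lem:log}. That lemma gives additivity
and~(a).

Let $m=0$, with an admissible action on $M=\Z^r$. We first show that $N_0$ acts unipotently.
Let $W$ be the quotient of $\Q^r$ by the largest invariant subspace on which the linear part
of $N_0$ is unipotent. Then $H^0(N_0,W)=0$. For a finite-dimensional module over a nilpotent
group this implies $H^1(N_0,W)=0$ \cite[Section~1]{FGH}, so the affine action on $W$ fixes a
point $w_0$. Let $\bar M$ be the image of $M$ in $W$, and choose $t\geq1$ with
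$tw_0\in\bar M$. Then $N_0$ acts linearly on $t(\bar M-w_0)\subseteq\bar M$ with finitely
many orbits. If this set contained a vector $v\neq0$, it would contain all $(1+jt)v$ with
$j\geq0$, and these lie in distinct orbits of $\GL(\bar M)$. Hence $W=0$.

It follows that $\log\circ\rho$ is a Lie homomorphism on $\Lambda$. Its translation part is
injective because $N_0$ acts freely, so $r\geq n$. Each orbit of $N_0$ is a polynomial image
of $\Z^n$, and finitely many hypersurfaces cannot cover $\Z^r$, so $r=n$. Take $V=M$ and
$d_0=(n!)^2$. Then $\log\rho(d_0x)$ is $n!$ times an integer matrix, and (a) holds.

In both cases, (b) says that $\rho(h)$ conjugates $\log\rho(d_0x)$ to $\log\rho(d_0hx)$. To
prove (c), let $t=m$ if $m>0$, and $t=|\Coker\pi|$ if $m=0$. The group $d_0\Lambda$ acts on
$V/tV$ through $d_0\Lambda/td_0\Lambda$. We have $(d_0x)\cdot0=U_x\pi(x)$, where
$U_x=\sum_jL_x^j/(j+1)!$ is an automorphism of $V$. So $d_0x$ fixes $0\in V/tV$ exactly when
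$\pi(x)\in tV$, and the orbit of $0$ has $|\pi(\Lambda)/tV|$ elements. The image of
$d_0\Lambda$ in the transitive group $G_m$ is normal, of index dividing $|H|d_0^n$. Hence
all its orbits have the same length, and their number, which is $|\Coker\pi|$, divides
$|H|d_0^n$. Finally, the kernel of $\pi$ is zero if $m=0$, and has order
$p^{n(k-l+c)}|\Coker\pi|$ otherwise.
\end{proof}

It remains to average over $H$. The order of $H$ need not be invertible, so we must check
that averaging preserves (c).

\begin{proof}[\textbf{\emph{Proof of Theorem~\ref{thm:linear}}}]
Use Lemma~\ref{lem:cocycle}, and let the small integer $d_1$ annihilate the kernel and
cokernel of $\pi$. For $v\in V$ choose $x$ with $\pi(x)=d_1v$, and put $\theta(v)=d_1x$. Then
$\theta$ is a well-defined additive map, and both $\theta\pi$ and $\pi\theta$ are
multiplication by $d_2=d_1^2$. By (a),
\begin{equation}\label{eq:star}
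 x*y=\theta L_x\pi(y)
\end{equation}
is a $d_0d_2$-structure. By (b), $L_{hx}=\bar hL_x\bar h^{-1}$. So if
$\pi(hx)=\bar h\pi(x)$ for all $h$, then $\theta$ and $*$ are $H$-equivariant. Now put
\[
 \pi'(x)=\sum_{h\in H}\bigl(L_x(h\cdot0)+\pi(x)\bigr)=|H|\pi(x)+L_xu,
 \qquad u=\sum_{h\in H}h\cdot0 .
\]
This map satisfies (a), and $\pi'(hx)=\bar h\pi'(x)$ by (b). It suffices to prove (c) for
$\pi'$, since we can then carry out \eqref{eq:star} with $\pi'$ in place of $\pi$.

For $f\in\End(V)$, let $\hat f=\theta f\pi$, an endomorphism of the free $\Z/m\Z$-module
$\Lambda/m\Lambda$. From $\hat f\hat g=d_2\widehat{fg}$ and the cyclicity of the trace we
get $d_2^2\tr\hat L_{hx}=d_2^2\tr\hat L_x$. Since $H$ has no nonzero fixed point on
$\Lambda$, we have $\sum_hhx=0$. Hence $d_3\tr\hat L_x=0$, where $d_3=|H|d_2^2$.

Let $T_y(x)=x*y$. Then $T_y=\hat L_y-d_0d_2\ad y$, and $\ad y$ is the reduction of a
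nilpotent integer matrix. So $d_3\tr T_y=0$ for all $y$. The identities \eqref{eq:prelie}
give
\[
 T_{y*z}-T_zT_y=\hat L_yT_z-T_z\hat L_y,
\]
and therefore $\tr(T_z^jT_y)=\tr(T_z^{j-1}T_{y*z})$ for $j\geq1$. By induction,
$d_3\tr T_z^j=0$ for all $j\geq1$. Newton's identities and the Cayley--Hamilton theorem yield
$n!\,d_3T_z^n=0$.

Take $z=\theta(u)$. Then $d_2\theta\pi'=d_3+T_z$, and
\[
 (d_3+T_z)\cdot n!\,d_3\sum_{i<n}d_3^{\,n-1-i}(-T_z)^i=n!\,d_3^{\,n+1}=:d_4,
\]
where the two factors commute. So $d_4$ annihilates the kernel of $\pi'$. For $v\in V$ there
is an $x$ with $d_4\theta(v)=d_2\theta\pi'(x)$, and applying $\pi$ gives
$d_2d_4v=d_2^2\pi'(x)$. Thus the small integer $d_2d_4$ annihilates the cokernel as well.
\end{proof}

\section{Encoding polynomial equations}\label{sec:encoding}

By introducing unknowns for intermediate products, any finite system of polynomial equations
over $\Z$ can be put in the \emph{standard form}
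\begin{equation}\label{eq:system}
 \alpha_i\beta_i=\gamma_i\qquad(1\leq i\leq\ell),
\end{equation}
where $\alpha_i,\beta_i,\gamma_i\in\Z[\xi_1,\dots,\xi_e]$ have degree at most one. This does
not affect solvability in any commutative ring with identity.

Take further unknowns $\eta_{ij}$ for $1\leq i\neq j\leq\ell$, and let $U$ be the additive
group of integer polynomials of degree at most one in the $\xi_j$ and $\eta_{ij}$. Define
$u_{ij}\in U$, for $0\leq i,j\leq\ell$, by
\[
 u_{00}=1,\quad u_{i0}=\alpha_i,\quad u_{0i}=\beta_i,\quad u_{ii}=\gamma_i,\quad
 u_{ij}=\eta_{ij}\qquad(i,j\geq1,\ i\neq j).
\]

Fix an integer $q\geq1$. Let $R$ be the direct sum of $U$ and the free abelian group on
\[
 a_1,a_2,a_3,a_4,\quad b_1,b_2,\quad y,c,o,z,\quad x_i,w_i,w_i'\quad(0\leq i\leq\ell).
\]
We call these symbols and the elements of $U$ the \emph{generators}. Define a commutative
product on $R$ by
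\begin{gather*}
 a_ia_j=qa_{i+j}\ \ (i+j\leq4),\qquad a_1a_4=a_2a_3=z,\qquad b_1^2=b_2,\qquad b_1b_2=z,\\
 y^2=a_4+b_2,\qquad a_1y=c+u_{00},\qquad b_1y=c,\qquad cy=z,\\
 w_ix_j=u_{ij},\qquad w_iy=w_i'.
\end{gather*}
All other products of generators are zero. In particular $UR=0$, and $u_{00}$ is not an
identity element.

Whatever the order and bracketing, $a_ia_ja_k$ equals $q^2a_{i+j+k}$ if $i+j+k\leq4$, and
$qz$ if $i+j+k=5$. Likewise $b_1^3=y^2a_1=y^2b_1=z$, and all other triple products of
generators vanish. Hence $R$ is associative, $R^6=0$ and $R^4\subseteq q^2R$. The ring is
graded by $(\Z/2\Z)^3=\langle\varepsilon,\psi,\chi\rangle$ as follows:
\[
\begin{array}{c|c|c|c|c|c|c|c}
 0&\varepsilon&\psi&\varepsilon+\psi&\chi&\varepsilon+\psi+\chi&\varepsilon+\chi&\psi+\chi\\
 \hline
 a_2,a_4,b_2&a_1,a_3,b_1,z&y&c,U&x_i&w_i&w_i'&o
\end{array}
\]
The dual group $C_2^3$ therefore acts on $R$ by changes of sign.

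Let $e_1,e_2,e_3$ be the standard basis of $\Z^3$, and put
\[
 \Lambda=\Z^3\otimes R,\qquad [v\otimes r,v'\otimes s]=\kappa\,(v\times v')\otimes rs .
\]
Its rank $n$ is a polynomial in $e$ and $\ell$, and does not depend on $q$ or on the
coefficients of the system. Let $S_4$ act on $\Z^3$ as the rotation group of the cube, and
let $D_8$ be the stabiliser of $\{\pm e_3\}$, of order $8$. We consider two cases:
\[
 \text{(I)}\ \ H=S_4\times C_2^3,\ q\text{ arbitrary};\qquad\quad
 \text{(II)}\ \ H=D_8\times C_2^3,\ q=1.
\]
In both, $\Lambda$ and $H$ satisfy the hypotheses of Section~\ref{sec:prelie}, so the groups
$N_m$ and $G_m$ are defined.

\begin{proposition}\label{prop:yes}
If \eqref{eq:system} has a solution in $\Z$, then $G_0$ is a brace group. If it has a
solution in $\Z_p$, then $G_{p^k}$ is an $\IYB$-group for every $k$. If it has a real
solution, then $G_0$ has a properly discontinuous cocompact affine action on $\R^n$.
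\end{proposition}
\begin{proof}
Take a solution in $\mathcal O=\Z$, $\Z_p$ or $\R$. Give $\eta_{ij}$ the value of
$\alpha_i\beta_j$, and write $\bar u\in\mathcal O$ for the value of $u\in U$. Then
$\bar u_{00}=1$ and $\bar u_{ij}=\bar u_{i0}\bar u_{0j}$ for all $i,j$. Define a bilinear
product on $R\otimes\mathcal O\otimes\Q$ by
\begin{gather*}
 a_i\circ a_j=\tfrac j{i+j}a_ia_j,\qquad b_i\circ b_j=\tfrac j{i+j}b_ib_j,\qquad
 y\circ y=\tfrac12y^2,\\
 a_1\circ y=\tfrac23a_1y,\qquad b_1\circ y=\tfrac12c,\qquad c\circ y=\tfrac13z,\qquad
 u\circ y=\tfrac1{15}\bar uz\quad(u\in U),\\
 w_i\circ x_j=u_{ij},\qquad w_i\circ y=w_i',\qquad x_j\circ y=\bar u_{0j}\,o,\\
 w_i\circ o=\tfrac1{15}\bar u_{i0}z,\qquad x_j\circ w_i'=\tfrac1{15}\bar u_{ij}z .
\end{gather*}
The products in the opposite order are determined by $r\circ s+s\circ r=rs$, and all other
products of generators are zero. Note that $(a_1y)\circ y=\frac25z$ and
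$y\circ(a_1y)=\frac35z$. The Zinbiel identity
\begin{equation}\label{eq:zinbiel}
 r\circ(s\circ t)=(rs)\circ t
\end{equation}
holds. Indeed, on generators both sides vanish except in the following cases, where both
take the value shown:
\[
\begin{array}{l|l}
 (r,s,t)&\text{common value}\\ \hline
 (a_i,a_j,a_k)&k\,a_ia_ja_k/(i+j+k)\\
 (y,y,a_1)&z/5\\
 (y,a_1,y),\ (a_1,y,y)&2z/5\\
 (b_1,b_1,b_1),\ (y,y,b_1),\ (y,b_1,y),\ (b_1,y,y)&z/3\\
 (w_i,x_j,y),\ (x_j,w_i,y)&\bar u_{ij}z/15\\
 (w_i,y,x_j),\ (y,w_i,x_j)&-\bar u_{ij}z/15
\end{array}
\]
Give $a_i$ and $b_i$ \emph{level} $i$. Give $y,x_i,w_i$ level $1$, give $c,o,w_i'$ and $U$
level $2$, and give $z$ level $5$. A product of generators of levels $i$ and $j$ involves
only generators of level at least $i+j$.

On $\Lambda_{\mathcal O}=\Lambda\otimes\mathcal O$ put
$L_{v\otimes r}(v'\otimes s)=\kappa(v\times v')\otimes(r\circ s)$. Then
$L_gg'-L_{g'}g=[g,g']$, and \eqref{eq:zinbiel} gives $[L_g,L_{g'}]=L_{[g,g']}$. The structure
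constants of $L$ lie in $720\,\mathcal O$, and $L_g$ raises levels. Exponentiating, we obtain
an affine action
\[
 g\cdot g'=\sum_{j\leq4}\frac{L_g^j\,g'}{j!}+\sum_{j\leq4}\frac{L_g^j\,g}{(j+1)!}
\]
of the Baker--Campbell--Hausdorff group of $\Lambda_{\mathcal O}$ on $\Lambda_{\mathcal O}$.
It is given by polynomials over $\mathcal O$, and is compatible with the linear action of
$H$. Each coordinate of $g\cdot0$ is the corresponding coordinate of $g$ plus a polynomial in
coordinates of lower level. So $g\mapsto g\cdot0$ has a polynomial inverse over $\mathcal O$.

For $\mathcal O=\R$ this proves the last assertion, as $N_0$ is a cocompact lattice in
$\Lambda_\R$. In the other two cases we obtain, with $m=0$ or $m=p^k$, an affine action of
$G_m$ on $\Lambda/m\Lambda$ in which $N_m$ is regular. The Sylow subgroups of $H$ have class
at most two, so $H=G_m/N_m$ has a regular affine action by \cite[Theorem~A]{MBJ}. The product
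of the two actions is a regular affine action of $G_m$.
\end{proof}

\begin{proposition}\label{prop:no}
Suppose that $G_m$ has an admissible action. Then there are a small integer $d$ and a point
$\xi\in(\frac1d\Z)^e$ such that
\[
 \alpha_i(\xi)\beta_i(\xi)-\gamma_i(\xi)\in\frac m{qd}\,\Z\qquad(1\leq i\leq\ell).
\]
Similarly, if $\Lambda\otimes\R$ has an $H$-equivariant $\R$-bilinear $1$-structure, then
\eqref{eq:system} has a real solution.
\end{proposition}
\begin{proof}
Theorem~\ref{thm:linear} gives an $H$-equivariant $d'$-structure $*$ with $d'$ small.
Doubling $*$ and $d'$, we may assume that every structure constant which is negated by an
element of $H$ is zero. Using the diagonal matrices in $D_8$ and the group $C_2^3$, we get
\[
 (e_i\otimes r)*(e_j\otimes s)=(e_i\times e_j)\otimes(r\circ_{ij}s),
\]
where the products $\circ_{ij}$ on $R/mR$ respect the grading. Rotations preserve the cross
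product, and $D_8$ interchanges the first two axes. Hence $\circ_{12}=\circ_{21}$,
$\circ_{13}=\circ_{23}$ and $\circ_{31}=\circ_{32}$. In case~(I) all six products coincide.
Lift them to graded products on $R$, keeping these equalities, and define operators on
$R\otimes\Q$ by
\[
 P_rs=\frac{r\circ_{12}s}{\kappa d'},\qquad Q_rs=\frac{r\circ_{13}s}{\kappa d'},\qquad
 S_rs=\frac{r\circ_{31}s}{\kappa d'} .
\]

Write $\equiv$ when two elements differ by a vector with coordinates in $\frac md\Z$ for
some small $d$, and $\approx$ when the same holds with $\frac m{qd}\Z$. These relations are
preserved by $P_r,Q_r,S_r$ for $r\in R$, and by multiplication by rational numbers with
small denominator. Let $r,s,t\in R$. The first identity in \eqref{eq:prelie} gives
\begin{equation}\label{eq:comm}
 P_rs+P_sr\equiv rs,\qquad S_rs+Q_sr\equiv rs .
\end{equation}
The second, applied to $(e_1\otimes r,e_2\otimes s,e_1\otimes t)$ and to
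$(e_1\otimes r,e_3\otimes s,e_1\otimes t)$, gives
\begin{equation}\label{eq:assoc}
 Q_rP_st\equiv S_{rs}t,\qquad P_rS_st\equiv P_{rs}t .
\end{equation}
Hence $S_{tr}s+S_{ts}r\equiv Q_t(P_rs+P_sr)\equiv Q_t(rs)\equiv rst-S_{rs}t$, that is,
\begin{equation}\label{eq:cyclic}
 S_{rs}t+S_{st}r+S_{tr}s\equiv rst .
\end{equation}
Let $B(r,s)$ be the coefficient of $z$ in $S_rs$, and put $D=B(a_4,a_1)$.

\smallskip
\emph{Step 1: $D\approx1/5$.}
By \eqref{eq:cyclic} for $(a_1,a_1,a_3)$, divided by $q$, we have
$B(a_2,a_3)+2D\approx1$. In case~(I), the triple $(a_1,a_2,a_2)$ gives
$2B(a_3,a_2)+D\approx1$ in the same way. As $S=Q$, \eqref{eq:comm} gives
$B(a_2,a_3)+B(a_3,a_2)\approx1$. These three relations imply $5D\approx1$.

In case~(II), \eqref{eq:cyclic} gives $a_3\equiv3S_{a_2}a_1$, and \eqref{eq:assoc} gives
\[
 S_{a_2}S_{a_2}a_1\equiv Q_{a_1}P_{a_1}S_{a_2}a_1\equiv Q_{a_1}P_{a_3}a_1\equiv S_{a_4}a_1 .
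\]
So $B(a_2,a_3)\approx3D$, and again $5D\approx1$.

\smallskip
\emph{Step 2: $B(u_{00},y)\approx1/15$.}
Applying \eqref{eq:cyclic} to $(b_1,b_1,b_1)$, $(b_1,b_1,a_1)$ and $(a_1,a_3,b_1)$, we get
$B(b_2,b_1)\approx1/3$, $B(b_2,a_1)\approx0$ and $B(a_4,b_1)\approx0$. As $y^2=a_4+b_2$, it
follows that $B(y^2,a_1)\approx1/5$ and $B(y^2,b_1)\approx1/3$. The triples $(y,y,a_1)$ and
$(y,y,b_1)$ now give $B(a_1y,y)\approx2/5$ and $B(b_1y,y)\approx1/3$. Since
$u_{00}=a_1y-b_1y$, the claim follows.

\smallskip
\emph{Step 3: the rank condition.}
Put $\omega(u)=15B(u,y)$ for $u\in U$, so that $\omega(u_{00})\approx1$. The component of $R$
of degree $\psi+\chi$ is $\Z o$, so $P_{x_j}y=\tau_jo$ for some $\tau_j\in\Q$. Let $\sigma_i$
be $15$ times the coefficient of $z$ in $Q_{w_i}o$. By \eqref{eq:assoc},
\[
 \omega(u_{ij})=\omega(w_ix_j)\approx\sigma_i\tau_j .
\]
All these numbers have denominators dividing $\kappa d'$. Hence
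$\omega(u_{i0})\omega(u_{0i})\approx\omega(u_{00})\omega(u_{ii})\approx\omega(u_{ii})$. Let
$\xi$ be the point whose $j$-th coordinate is $\omega(\xi_j)$. Since $\omega$ is additive and
$\omega(u_{00})\approx1$, we have $\omega(f)\approx f(\xi)$ for
$f=\alpha_i,\beta_i,\gamma_i$. Thus $\alpha_i(\xi)\beta_i(\xi)\approx\gamma_i(\xi)$, as
required.

Over $\R$ the same calculation applies, with equalities throughout.
\end{proof}

Fix a polynomial $\Theta$, with positive integer coefficients, such that the integer $d$ in
Proposition~\ref{prop:no} has at most $\Theta(n)$ prime factors. It does not depend on $m$,
on $q$ or on the system.

\section{Proof of Theorem~\ref{thm:main}}

\begin{lemma}\label{lem:NP}
The problem of deciding whether a finite soluble group is an $\IYB$-group belongs to NP.
\end{lemma}
\begin{proof}
A certificate for $G$ has two parts. The first is an abelian group $M$ of order $|G|$,
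written as a sum of cyclic groups of prime power order, together with invertible affine maps
of $M$ for the generators of $G$ which satisfy the defining relations. Then $G$ acts on each
Sylow subgroup $M_p$ of $M$, regarded as a quotient of $M$. The second part is, for each $p$,
a chain $M_p=A_0>A_1>\dots>A_t=0$ with factors of order $p$, and elements
$g_1,\dots,g_t\in G$ such that $g_i$ maps $A_{i-1}$ to itself and induces a nonzero
translation on $A_{i-1}/A_i$. These data have polynomial size, and can be checked in
polynomial time by integer linear algebra.

Given a certificate, successive powers of $g_1,\dots,g_t$ move any point of $M_p$ to $0$. So
$G$ is transitive on $M_p$, and $|M_p|$ divides the length of every orbit on $M$. As this
holds for all $p$, the action on $M$ is regular.

Conversely, let $G$ act regularly on $M$. The elements $g$ with $g\cdot0\in M_p$ form a
$p$-subgroup. Its linear parts preserve a chain as above and act trivially on the factors.
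Choosing $g_i$ with $g_i\cdot0\in A_{i-1}\setminus A_i$ gives a certificate.
\end{proof}

\begin{lemma}\label{lem:sylow}
In case \textup{(I)}, let $q$ be a power of a prime $p\geq5$ and let $m=q^2$. Let $A$ be the
additive group of $R/mR$, and put $G^*=G_m\times(A\rtimes\langle\iota\rangle)$, where the
involution $\iota$ inverts $A$. Then $G^*$ belongs to the class in
Theorem~\ref{thm:main}(1). If $G_m$ is an $\IYB$-group, then so is $G^*$. If $G^*$ is an
$\IYB$-group, then $G_m$ has an admissible action.
\end{lemma}
\begin{proof}
The Sylow $2$- and $3$-subgroups are $D_8\times C_2^4$ and $C_3$, which are $\IYB$-groups.
The Sylow $p$-subgroup $N_m\times A$ is normal of index $384$. The product of $g,g'\in N_m$
differs from $g+g'$ by an integer combination of iterated brackets in $g$ and $g'$, taken for
$\kappa^{-1}[\ ,\ ]$. So the images of the $\Z^3\otimes R^i$ form a central series of $N_m$.
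As $R^4\subseteq mR$, the class is at most three.

Let $\mathbb H=\Z\oplus\Z^3$ be the ring of quaternions with integer coordinates. Give
$\mathbb H\otimes R$ the associative product
$(v\otimes r)(v'\otimes s)=\frac\kappa2vv'\otimes rs$. Its Lie ring is $\Lambda\oplus R$,
with $R$ central. The mutually inverse maps $g\mapsto e^g-1$ and $g\mapsto\log(1+g)$ are
given by integer polynomials, because $R^6=0$ and $120$ divides $\kappa/2$. Modulo $m$ they
identify $N_m\times A$ with the adjoint group of a nilpotent ring, which is an $\IYB$-group.

The group $A\rtimes\langle\iota\rangle$ is an $\IYB$-group, and direct products of
$\IYB$-groups are $\IYB$-groups. This gives the second assertion.

Finally, let $G^*$ be an $\IYB$-group. As in Lemma~\ref{lem:admissible}, it acts affinely on
an abelian $p$-group on which $N_m\times A$ is regular. As $p$ is odd, $\iota$ fixes a
point, which we take as origin. The fixed points of $\iota$ then form a subgroup. This
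subgroup is $N_m\cdot0$, since $N_m$ is the centraliser of $\iota$ in $N_m\times A$. It is
preserved by $G_m$, which commutes with $\iota$, and the action of $G_m$ on it is admissible.
\end{proof}

\begin{proof}[\textbf{\emph{Proof of Theorem~\ref{thm:main}}}]
By Lemma~\ref{lem:NP}, only hardness remains. We reduce from positive one-in-three
satisfiability, which is NP-complete \cite{Schaefer}: given a family of triples $\{i,j,t\}$,
decide whether there are $\xi_1,\dots,\xi_e\in\{0,1\}$ with $\xi_i+\xi_j+\xi_t=1$ for every
triple. Write an instance in standard form as
\[
 \xi_i\cdot\xi_i=\xi_i,\qquad 1\cdot(\xi_i+\xi_j+\xi_t)=1,
\]
and put $k=\Theta(n)+2$. For class (1), use case (I) with $q=p^k$ and $m=q^2$, and let $G$
be the group $G^*$ of Lemma~\ref{lem:sylow}. For class (2), use case (II) with $p=2$ and
$m=2^k$, and let $G$ be the $2$-group $G_m$. In both cases $m/q=p^k$.

The numbers $n$ and $k$ are polynomial in the size of the instance, and products in $G$ can
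be computed in polynomial time. Order the basis of $\Lambda$ by level. The elements of $N_m$
whose first $i-1$ coordinates vanish and whose $i$-th coordinate is divisible by $p^j$ form
a normal subgroup of $N_m$. These subgroups form a composition series, along which normal
forms are found one exponent at a time. So a consistent power-conjugate presentation of $G$
can be written down in polynomial time.

If the instance is satisfiable, then $G$ is an $\IYB$-group by Proposition~\ref{prop:yes}
and Lemma~\ref{lem:sylow}. Conversely, if $G$ is an $\IYB$-group, then $G_m$ has an
admissible action by Lemma~\ref{lem:admissible} or Lemma~\ref{lem:sylow}. By
Proposition~\ref{prop:no}, some rational point satisfies all the equations modulo $p^2\Z_p$.
From $\xi_i(\xi_i-1)\in p^2\Z_p$ we see that $\xi_i$ lies in $\Z_p$ and is congruent to $0$
or $1$ modulo $p^2$. The sum of these values $0,1$ over any triple lies between $0$ and $3$
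and is congruent to $1$ modulo $p^2\geq4$, so it equals $1$. Hence the instance is
satisfiable.
\end{proof}

\section{Proofs of Theorems~\ref{thm:universal} and~\ref{thm:affine}}

In this section we use case (II), so that $q=1$ and $|H|=64$.

\begin{proof}[\textbf{\emph{Proof of Theorem~\ref{thm:universal}}}]
Put the system in standard form. For each unknown $\xi_j$ adjoin unknowns
$\xi_{j,1},\dots,\xi_{j,J}$ and equations $\xi_{j,i-1}^2=\xi_{j,i}$, where
$\xi_{j,0}=\xi_j$. The rank $n$ for the enlarged system is a polynomial in $J$, so we can
choose $J$ with $2^J>\Theta(n)$. In any solution $\xi_{j,J}=\xi_j^{2^J}$. Hence a solution
in $\Q_p$ whose coordinates have valuation at least $-\Theta(n)$ lies in $\Z_p$.

Let $\Gamma=G_0$ and $N=N_0$ for the enlarged system. Then $N^{p^k}=p^k\Lambda$ and
$\Gamma/N^{p^k}=G_{p^k}$. Proposition~\ref{prop:yes} shows that a solution is sufficient in
both (1) and (2).

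If $\Gamma$ is a brace group, then Lemma~\ref{lem:admissible} and
Proposition~\ref{prop:no}, with $m=0$, give a rational solution whose coordinates have
valuation at least $-\Theta(n)$ at every prime. This solution is integral. If all $G_{p^k}$
are $\IYB$-groups, we obtain for every $k$ a point with coordinates in the compact set
$p^{-\Theta(n)}\Z_p$ which satisfies the equations modulo $p^{k-\Theta(n)}\Z_p$. A limit
point of these is a solution, and it lies in $\Z_p$. This proves (1) and (2).

By Matiyasevich's theorem \cite{Matiyasevich}, there is an integer polynomial $f$ such that
no algorithm decides, given $t\in\Z$, whether the system $f=0$, $\xi_1=t$ has an integer
solution. The rank $n$, which is the Hirsch length of $\Gamma$, does not depend on $t$. The
last assertion therefore follows from (1).
\end{proof}

For Theorem~\ref{thm:affine} we have to remove the torsion from $G_0$.

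\begin{lemma}\label{lem:bieberbach}
There is a torsion-free, virtually abelian polycyclic group $\Pi$ with an epimorphism onto
$H$ whose kernel $\Pi_0$ has finite abelianisation.
\end{lemma}
\begin{proof}
Let $W$ be the Hantzsche--Wendt group, the three-dimensional Bieberbach group with
abelianisation $C_4\times C_4$, and choose an epimorphism $\mu\colon W\to C_2$. Put
$K=W\times W$ and $K_0=\{(g,g')\mid\mu(g)=\mu(g')\}$. Since $K_0$ projects onto both
factors, its holonomy fixes no nonzero vector, so $K_0$ has finite abelianisation.

Let $\tau\in H$ be an involution, and identify $K/K_0$ with $\langle\tau\rangle$. Embed $H$
in $\langle\tau\rangle\wr\Sym(H/\langle\tau\rangle)$ in the standard way, and let $\Pi_\tau$
be its preimage in $K\wr\Sym(H/\langle\tau\rangle)$. An element of $\Pi_\tau$ over $\tau$
fixes the trivial coset, and its component there lies in $K\setminus K_0$. So it has infinite
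order. Let $\Pi$ be the fibre product of all the $\Pi_\tau$ over $H$. Its kernel $\Pi_0$ is a
direct power of $K_0$. As $H$ is a $2$-group and no involution of $H$ lifts to an element of
finite order, $\Pi$ is torsion-free.
\end{proof}

\begin{proof}[\textbf{\emph{Proof of Theorem~\ref{thm:affine}}}]
Put the system in standard form, and let $\Delta=N_0\rtimes\Pi$, where $\Pi$ acts through
$H$. This group is torsion-free and polycyclic. The Bieberbach group $\Pi$ acts properly
discontinuously and cocompactly on a Euclidean space $\R^t$. Let $\Pi_1$ be the group of
translations in $\Pi_0$. Then $N_0\times\Pi_1$ is a nilpotent normal subgroup of finite index
in $\Delta$, with real Lie algebra $\mathfrak g=(\Lambda\otimes\R)\oplus\R^t$.

If the system has a real solution, let $\Delta$ act on $\R^n\times\R^t$ through its quotients
$G_0$ and $\Pi$, using Proposition~\ref{prop:yes}. The action of $N_0\times\Pi_1$ is properly
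discontinuous and cocompact, hence so is that of $\Delta$. It is free because $\Delta$ is
torsion-free, and the quotient is the required manifold.

Conversely, suppose that $\Delta$ has a free, properly discontinuous, cocompact affine
action. By Fried, Goldman and Hirsch \cite{FGH}, such an action of a nilpotent group is
unipotent, and extends to a simply transitive affine action of its real Mal'cev completion.
Applying this to $N_0\times\Pi_1$, we obtain a $\Delta$-equivariant affine representation
$x\mapsto(L_x,\pi(x))$ of $\mathfrak g$, in which $\pi$ is bijective for every choice of
origin. The affine group generated by $\Pi$ and $\exp\R^t$ is an extension of a real vector
space by a finite group, so it splits. Choose as origin a fixed point of a finite complement.
Then $x*y=\pi^{-1}L_x\pi(y)$ is a $1$-structure on $\mathfrak g$ which is equivariant for
this complement. It is $\Pi$-equivariant, because $\R^t$ is central in $\mathfrak g$.

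As $\Pi_0$ has finite abelianisation, it fixes no nonzero vector of $\R^t$. Its fixed space
in $\mathfrak g$ is therefore $\Lambda\otimes\R$, which is thus closed under $*$. This gives
an $H$-equivariant $1$-structure on $\Lambda\otimes\R$, and Proposition~\ref{prop:no}
provides a real solution.
\end{proof}

\end{document}
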